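\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Vd}{\mathscr{V}^{\mathrm{d}}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
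\title{A Short Proof of the Classification of Pure-Jump Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of \v{C}ern\'y and Ruf that orders six classes of pure-jump semimartingales and describes their behaviour under sigma-localization, stochastic integration, and locally absolutely continuous changes of measure. It is shown that a semimartingale is the sum of its jumps in the \'Emery topology as soon as it can be approximated by finite sums of its jumps. Together with one estimate obtained by optional stopping, this criterion yields the inclusions and stability properties without any use of semimartingale characteristics. The classes are separated by three series built from a single family of Poisson processes.
\end{abstract}

\maketitle

\section{Introduction}

Call a semimartingale \emph{pure-jump} if it is the sum of its jumps, taken along some sequence of stopping times, with convergence in the topology of \'Emery \cite{emery}. The order of summation may matter. To see why, take independent Poisson processes $N^{k,+}$ and $N^{k,-}$ of rate $8^k$, $k\in\N$, and form the martingales
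\begin{equation}\label{eq:intro}
X'=\sum_{k=1}^\infty 8^{-k}\bigl(N^{k,+}-N^{k,-}\bigr),\qquad
X=\sum_{k=1}^\infty 4^{-k}\bigl(N^{k,+}-N^{k,-}\bigr).
\end{equation}
The drift rates of the Poisson terms in $X'$ make up the series $1-1+1-1+\cdots$. If one always stays one positive term ahead, the same jumps add up to $X'_t+t$ instead of $X'_t$. For $X$ the series is $2-2+4-4+\cdots$. A finite subsum containing the first $2m$ terms is a multiple of $2^m$, so no order of summation can produce a finite drift rate other than zero.

\v{C}ern\'y and Ruf \cite{cr} discovered both kinds of behaviour. Drawing on the sigma-localization of Kallsen \cite{kallsen}, they arranged six notions of a pure-jump process in a hierarchy and established its stability properties \cite[Theorem~4.3]{cr}. Their result is restated below as Theorem~\ref{T:main}. The original proof, which is the only one we are aware of, works with drifts. It reduces convergence of a series of jumps to convergence of the corresponding drifts, transports drifts from one measure to another, and constructs predictable truncation levels that produce a prescribed drift. It also draws on a new integral with respect to random measures.

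The present paper proves the whole theorem without these tools. Three observations replace them. First, a process is pure-jump as soon as it is a limit of finite sums of its own jumps (Proposition~\ref{P:criterion}). The reason is that if a finite block of jumps is listed \emph{chronologically}, then its partial sums are stopped copies of the whole block, and stopping does not increase the \'Emery distance. Second, stopping just before the density of $\Q$ with respect to $\P$ falls below $\varepsilon$ is a $1/\varepsilon$--Lipschitz map from the \'Emery distance under $\Q$ to the one under $\P$ (Lemma~\ref{L:transfer}). This settles changes of measure. Third, the two series in \eqref{eq:intro}, and one more of the same kind, separate the classes on a single probability space.

Several ideas are borrowed. Making a subsequence of partial sums converge and then ordering each block is the classical plan of proof of the L\'evy--Steinitz theorem; see Rosenthal \cite{rosenthal}. Stopping strictly before a stopping time is a standard device in the study of the \'Emery topology. From \cite{cr} we keep the uniqueness arguments of Subsections~\ref{SS:i} and \ref{SS:ii}, the deduction of the inclusions in Subsection~\ref{SS:incl}, and the plan of lifting a process from $\Q$ to $\P$ until the density becomes small. The process $X$ in \eqref{eq:intro} is a variant of \cite[Example~5.17]{cr}, with divisibility taking the place of the size estimates used there. The longer route of \cite{cr} also delivers analytic characterizations \cite[Corollary~4.4]{cr}, which are not part of the theorem and are not treated here.

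Section~\ref{S:setup} fixes notation and Section~\ref{S:finite} proves the approximation criterion. The theorem is stated in Section~\ref{S:class} and proved in Section~\ref{S:proof}. Appendix~\ref{S:emery} lists the standard properties \ref{E1}--\ref{E5} of the \'Emery topology that are used along the way.

\section{Notation and setup}\label{S:setup}

We work on a probability space $(\Omega,\mathscr F,\P)$ with a right-continuous filtration $(\mathscr F_t)_{t\ge0}$ and use the notation of Jacod and Shiryaev \cite{js}. All processes are real-valued, and indistinguishable processes are identified. As in \cite{cr}, the filtration need not be complete, and results stated under the usual conditions are applied to suitable versions. A probability measure $\Q$ is \emph{locally absolutely continuous} if $\Q\ll\P$ on every $\mathscr F_t$.

We write $X^*_t=\sup_{s\le t}|X_s|$, $\Delta X$ for the jumps of $X$ (with $\Delta X_0=0$), $\mu^X$ for its jump measure, and $\zeta\cdot X$ for the stochastic integral, which starts at zero. Membership in each class considered below depends only on $X-X_0$. Hence \emph{all semimartingales are taken to start at zero}. For a semimartingale $X$ put
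\[
\|X\|=\sum_{m=1}^\infty 2^{-m}\sup_{|\zeta|\le1}\E\bigl[1\wedge(\zeta\cdot X)^*_m\bigr],
\]
where $\zeta$ runs through predictable processes. The notation $X^n\to X$ means $\|X^n-X\|\to0$, that is, convergence in the \'Emery topology.

Let $\Vd$ be the set of semimartingales of the form $X=\sum_{s\le\cdot}\Delta X_s$ with an absolutely convergent sum. It is a vector space, closed under integration of bounded predictable processes. For a class $\J$ of semimartingales, $\J_\sigma$ consists of the semimartingales $X$ for which there are predictable sets $D_n\uparrow\Omega\times[0,\infty)$ with $\one{D_n}\cdot X\in\J$ for all $n$.

\section{Approximation by finite sums of jumps}\label{S:finite}

\subsection{Definition and the approximation criterion}

\begin{definition}\label{D:pj}
A semimartingale $X$ is \emph{pure-jump} if there are stopping times $(\tau_k)_{k\in\N}$ with
\begin{equation}\label{eq:pj}
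\sum_{k=1}^n\Delta X_{\tau_k}\one{\lc\tau_k,\infty\lc}\to X .
\end{equation}
A \emph{selection} is a union of finitely many graphs of stopping times. For a selection $G$ set
\[
S_GX=\sum_{s\le\cdot}\one{G}(s)\,\Delta X_s,\qquad R_GX=X-S_GX .
\]
\end{definition}

Finite unions and optional subsets of selections are selections. Every selection $G=\bigcup_{k\le n}\lc\tau_k\rc$ has a \emph{chronological listing} $\rho_1\le\dots\le\rho_n$, given by $\rho_1=\min_k\tau_k$ and $\rho_{j+1}=\min\{\tau_k:\tau_k>\rho_j\}$, with $\min\emptyset=\infty$. These are stopping times whose graphs are disjoint and have union $G$.

The linear map $R_G$ deletes the jumps that lie in $G$. Hence
\begin{equation}\label{eq:rules}
R_{G\cup H}=R_GR_H,\qquad R_G(\zeta\cdot X)=\zeta\cdot R_GX
\end{equation}
for selections $G,H$ and bounded predictable $\zeta$. Moreover, $R_G$ is continuous: if $G$ consists of $n$ graphs and $|\zeta|\le1$, then $(\zeta\cdot S_GX)^*\le2nX^*$, so $\|R_GX\|\le(2n+1)\|X\|$.

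\begin{proposition}\label{P:criterion}
A semimartingale $X$ is pure-jump if and only if $S_{G_n}X\to X$ for some selections $(G_n)_{n\in\N}$. In that case the $G_n$ can be chosen to increase and to cover $\{\Delta X\ne0\}$.
\end{proposition}

\begin{proof}
Suppose \eqref{eq:pj} holds. Along a subsequence the convergence is almost surely uniform on compacts. Comparing jumps shows that each jump time of $X$ equals $\tau_k$ for exactly one $k$. Thus the increasing selections $G_n=\bigcup_{k\le n}\lc\tau_k\rc$ cover $\{\Delta X\neq0\}$, and the left-hand side of \eqref{eq:pj} is $S_{G_n}X$.

Conversely, suppose $R_{G_n}X\to0$. For any fixed selection $H$, continuity of $R_H$ gives
\[
R_{H\cup G_n}X=R_H(R_{G_n}X)\to0 .
\]
We can therefore choose selections $\emptyset=H_0\subset H_1\subset\cdots$ with $\|R_{H_n}X\|\le1/n$ for $n\ge1$. Write down the chronological listings of $H_1\setminus H_0$, $H_2\setminus H_1,\dots$, one after the other, to obtain a sequence $(\tau_k)_{k\in\N}$.

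Let $V$ be a partial sum in \eqref{eq:pj} whose last time $\tau$ comes from the listing of $H_n\setminus H_{n-1}$, where $n\geq2$. Up to and including time $\tau$, the process $V$ collects the jumps in $H_n$. After $\tau$ it collects those in $H_{n-1}$. Hence
\[
X-V=\one{\lc0,\tau\rc}\cdot R_{H_n}X+\one{\rc\tau,\infty\lc}\cdot R_{H_{n-1}}X .
\]
By \ref{E2}, $\|X-V\|\le 1/n+1/(n-1)$. This proves \eqref{eq:pj}.
\end{proof}

\subsection{Consequences of the criterion}

\begin{corollary}\label{C:rules}
Pure-jump processes have the following properties.
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{C:a} If $X$ is pure-jump and $\zeta$ is bounded and predictable, then $\zeta\cdot X$ is pure-jump.
\item\label{C:b} If $X$ and $Y$ are pure-jump and $\Delta X\,\Delta Y=0$, then $X+Y$ is pure-jump.
\item\label{C:c} If $X^n\to X$, where each $X^n$ is pure-jump and $\Delta X^n\in\{0,\Delta X\}$ pointwise, then $X$ is pure-jump.
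\item\label{C:d} Each $X\in\Vd$ is pure-jump, and no other pure-jump process has the same jumps.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Proposition~\ref{P:criterion} throughout. Part \ref{C:a} follows from \eqref{eq:rules}.

Replacing $G$ by $G\cap\{\Delta X\ne0\}$ does not change $S_GX$. So in \ref{C:b} we may approximate $X$ and $Y$ using selections $G_n\subset\{\Delta X\ne0\}$ and $H_n\subset\{\Delta Y\ne0\}$. Then $S_{G_n\cup H_n}(X+Y)=S_{G_n}X+S_{H_n}Y\to X+Y$. Likewise, in \ref{C:c} pick $G_n\subset\{\Delta X^n\ne0\}$ with $\|R_{G_n}X^n\|\le1/n$. Then $S_{G_n}X=S_{G_n}X^n\to X$.

In \ref{C:d}, absolute summability and \ref{E3} give $S_{G_n}X\to X$ for \emph{every} increasing sequence of selections that covers $\{\Delta X\ne0\}$. Such a sequence exists \cite[I.1.32]{js}, so $X$ is pure-jump. If $Y$ is pure-jump with $\Delta Y=\Delta X$, one such sequence also satisfies $S_{G_n}X=S_{G_n}Y\to Y$, whence $Y=X$.
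\end{proof}

\section{Classification of pure-jump processes}\label{S:class}

\begin{definition}[{\cite[Definition~4.1]{cr}}]
A semimartingale $X$ belongs to
\begin{itemize}
\item $\J^1$ if $[X,X]^c=0$;
\item $\J^2$ if it is pure-jump in the sense of Definition~\ref{D:pj};
\item $\J^3$ if $X\in\J^2$ and every $Y\in\J^2$ with $\mu^Y=\mu^X$ (that is, $\Delta Y=\Delta X$) and $Y_0=X_0$ equals $X$;
\item $\J^4$ if $X\in\Vd_\sigma$;
\item $\J^5$ if $X\in\Vd$;
\item $\J^6$ if its paths are piecewise constant, with finitely many jumps in bounded time.
\end{itemize}
\end{definition}

\begin{theorem}[\v{C}ern\'y and Ruf]\label{T:main}
On every filtered probability space,
\begin{equation}\label{eq:incl}
\J^1\supsetneq\J^2\supset\J^3\supset\J^4\supset\J^5\supsetneq\J^6 .
\end{equation}
There is a single filtered probability space on which also
\begin{equation}\label{eq:strict}
\J^2\supsetneq\J^3\supsetneq\J^4\supsetneq\J^5 .
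\end{equation}
The classes always have the following stability properties.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{T:i} $\J^i_\sigma=\J^i$ for $i\in\{1,2,3,4\}$, while $\J^5_\sigma=\J^4$ by definition.
\item\label{T:ii} If $i\in\{1,2,3,4,6\}$, $X\in\J^i$, and $\zeta$ is predictable and $X$--integrable, then $\zeta\cdot X\in\J^i$.
\item\label{T:iii} If $\Q$ is locally absolutely continuous with respect to $\P$, then $\J^i(\P)\subset\J^i(\Q)$ for $i\in\{1,\dots,6\}$. In particular, equivalent measures give the same classes.
\end{enumerate}
\end{theorem}

\begin{remark}
Whether $\J^2$ is a vector space is left open in \cite[Remark~2.1]{cr}. The theorem itself shows that in general it is not. If $\J^2\ne\J^3$, two distinct elements of $\J^2$ have the same jumps. Their difference is continuous and nonzero, and so lies outside $\J^2$.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

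Subsections~\ref{SS:i}--\ref{SS:iii} treat the three stability properties, Subsection~\ref{SS:incl} the inclusions, and Subsection~\ref{SS:strict} their strictness.

\subsection{Proof of Theorem~\ref{T:main}\ref{T:i}}\label{SS:i}
Clearly $\J^i\subset\J^i_\sigma$. For the converse, let $D_n\uparrow\Omega\times[0,\infty)$ be predictable sets with $\one{D_n}\cdot X\in\J^i$. By \ref{E2}, $\one{D_n}\cdot X\to X$.

For $i=1$ we have $\one{D_n}\cdot[X,X]^c=0$ for all $n$, so $[X,X]^c=0$. For $i=2$ apply Corollary~\ref{C:rules}\ref{C:c}. For $i=3$ we now know that $X\in\J^2$. If $Y\in\J^2$ has the same jumps as $X$, then $\one{D_n}\cdot Y$ is pure-jump by Corollary~\ref{C:rules}\ref{C:a} and has the same jumps as $\one{D_n}\cdot X\in\J^3$. The two therefore agree, and letting $n\to\infty$ gives $Y=X$.

The case $i=4$ is an instance of \cite[Proposition~2.1]{kallsen} and can be seen directly. Call a predictable set $D$ \emph{good} for $X$ if $\one{D}\cdot X\in\Vd$. Finite unions of good sets are good, so
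\begin{equation}\label{eq:good}
X\in\J^4\quad\Longleftrightarrow\quad\text{countably many sets that are good for $X$ cover $\Omega\times[0,\infty)$.}
\end{equation}
If $(D_{n,m})_m$ is such a cover for $\one{D_n}\cdot X$, then $(D_n\cap D_{n,m})_{n,m}$ is one for $X$.

\subsection{Proof of Theorem~\ref{T:main}\ref{T:ii}}\label{SS:ii}
For $i=6$ the integral is a finite sum on each bounded interval. Let $i\le4$. The predictable sets $\{\zeta=0\}\cup\{1/n\le|\zeta|\le n\}$ increase to $\Omega\times[0,\infty)$. By part \ref{T:i} we may thus assume that both $\zeta$ and $\xi=\one{\{\zeta\ne0\}}/\zeta$ are bounded.

For $i=1$ use $[\zeta\cdot X,\zeta\cdot X]^c=\zeta^2\cdot[X,X]^c$. For $i=2$ use Corollary~\ref{C:rules}\ref{C:a}. For $i=4$ note that sets good for $X$ are good for $\zeta\cdot X$.

For $i=3$, let $Y\in\J^2$ satisfy $\Delta Y=\zeta\Delta X$. By Corollary~\ref{C:rules}\ref{C:a} and \ref{C:b}, the process $\xi\cdot Y+\one{\{\zeta=0\}}\cdot X$ is pure-jump. It has the jumps of $X$, so it equals $X$. Integrating $\zeta$ gives $\zeta\cdot X=\one{\{\zeta\ne0\}}\cdot Y$. The remaining part $\one{\{\zeta=0\}}\cdot Y$ is pure-jump and has no jumps, so it vanishes. Hence $Y=\zeta\cdot X$.

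\subsection{Proof of Theorem~\ref{T:main}\ref{T:iii}}\label{SS:iii}
The classes $\J^5$ and $\J^6$ are defined by path properties on bounded intervals, and these pass from $\P$ to $\Q$. By \ref{E5}, so do quadratic variations, the convergence \eqref{eq:pj}, and the integrals $\one{D_n}\cdot X$. This covers every $i\ne3$.

For $i=3$, let $Z$ be the density process of $\Q$ with respect to $\P$, fix $\varepsilon\in(0,1)$, and put
\[
\sigma=\inf\{t\geq0:Z_t<\varepsilon\},\qquad U^{\sigma-}=U^\sigma-\Delta U_\sigma\one{\lc\sigma,\infty\lc}
\]
for any adapted c\`adl\`ag process $U$.

\begin{lemma}\label{L:transfer}
Let $t\ge0$ and let $A$ be a nondecreasing adapted c\`adl\`ag process with $A_0=0$. Then
\begin{equation}\label{eq:A}
\Q[\sigma\le t]\le\varepsilon\qquad\text{and}\qquad\varepsilon\,\E^\P\bigl[A^{\sigma-}_t\bigr]\le\E^\Q[A_t].
\end{equation}
In particular, $\varepsilon\|U^{\sigma-}\|_\P\le\|U\|_\Q$ for every $\P$--semimartingale $U$.
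\end{lemma}

\begin{proof}
Optional stopping gives $\Q[\rho\le t]=\E^\P[Z_\rho\one{\{\rho\le t\}}]$ for each stopping time $\rho$. The choice $\rho=\sigma$ yields the first inequality. Now take $a>0$ and $\rho=\inf\{s:A_s\ge a\}$. On $\{A^{\sigma-}_t>a\}$ we have $\rho\le t$ and $\rho<\sigma$, hence $Z_\rho\ge\varepsilon$. Therefore
\[
\varepsilon\,\P\bigl[A^{\sigma-}_t>a\bigr]\le\Q[\rho\le t]=\Q[A_t\ge a],
\]
and integration over $a$ yields the second inequality. For the last claim take $A=1\wedge(\zeta\cdot U)^*$, for which $A^{\sigma-}=1\wedge(\zeta\cdot U^{\sigma-})^*$.
\end{proof}

Let $X\in\J^3(\P)$, so that $X\in\J^2(\Q)$, and let $Y\in\J^2(\Q)$ have the same jumps as $X$ under $\Q$. Choose selections $G_n$ such that $V^n=S_{G_n}X\to Y$ under $\Q$. By Lemma~\ref{L:transfer}, the processes $(V^n)^{\sigma-}$ form a Cauchy sequence under $\P$. By \ref{E1} they have a limit $U$ under $\P$.

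To find the jumps of $U$, apply \eqref{eq:A} to $A=1\wedge(\Delta V^n-\Delta X)^*$, whose $\Q$--expectation at each time tends to zero. This shows that the jumps of $(V^n)^{\sigma-}$ converge to those of $X^{\sigma-}$, uniformly on compacts in $\P$--probability. Thus $\Delta U=\Delta X^{\sigma-}$ under $\P$. In particular, $S_{G_n}U=(V^n)^{\sigma-}\to U$, so $U\in\J^2(\P)$ by Proposition~\ref{P:criterion}.

The three terms of
\[
U+\Delta X_\sigma\one{\lc\sigma,\infty\lc}+\one{\rc\sigma,\infty\lc}\cdot X
\]
are pure-jump under $\P$ and carry the jumps of $X$ before, at, and after $\sigma$, respectively. By Corollary~\ref{C:rules}\ref{C:b} their sum is pure-jump, so it equals $X\in\J^3(\P)$. In other words, $U=X^{\sigma-}$. Hence $(V^n)^{\sigma-}\to X^{\sigma-}$ under $\P$, and then under $\Q$ by \ref{E5}. Since $V^n\to Y$ under $\Q$, we get $X=Y$ on $\lc0,\sigma\lc$, $\Q$--almost surely. Consequently,
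\[
\Q\bigl[(X-Y)^*_t>0\bigr]\le\Q[\sigma\le t]\le\varepsilon .
\]
As $\varepsilon$ and $t$ were arbitrary, $X=Y$ under $\Q$. Thus $X\in\J^3(\Q)$.

\subsection{Proof of the inclusions in \eqref{eq:incl}}\label{SS:incl}
For every selection $G$,
\[
[X,X]^c=[R_GX,R_GX]^c\le[R_GX,R_GX].
\]
Proposition~\ref{P:criterion} and \ref{E4} therefore give $\J^2\subset\J^1$. Corollary~\ref{C:rules}\ref{C:d} says that $\J^5\subset\J^3$, so $\J^4=\J^5_\sigma\subset\J^3_\sigma=\J^3$ by part \ref{T:i}. The other inclusions hold by definition. Finally, the deterministic processes $t\mapsto t$ and $t\mapsto\sum_k2^{-k}\one{\{t\ge1/k\}}$ lie in $\J^1\setminus\J^2$ and $\J^5\setminus\J^6$, respectively.

\subsection{Proof of \eqref{eq:strict}}\label{SS:strict}
Let $X$ be a L\'evy process with mean zero, no Gaussian part, and L\'evy measure
\[
F=\sum_{k=1}^\infty8^k\bigl(\delta_{4^{-k}}+\delta_{-4^{-k}}\bigr).
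\]
Note that $\int x^2F(\d x)=2$ and $\int|x|F(\d x)=\infty$. We use the smallest right-continuous filtration to which $X$ is adapted. With $\mu=\mu^X$ and $\nu(\d t,\d x)=\d t\,F(\d x)$ we have $X=x*(\mu-\nu)$.

Let $N^{k,\pm}$ count the jumps of $X$ of size $\pm4^{-k}$. These are independent Poisson processes of rate $8^k$, no two of which jump together. The martingales $M^k=N^{k,+}-N^{k,-}$ are orthogonal, with $\E[(M^k_t)^2]=2\cdot8^kt$. Writing $I_k=(2^{-k},2^{1-k}]$, we see that the series
\[
X=\sum_{k=1}^\infty4^{-k}M^k,\qquad X'=\sum_{k=1}^\infty8^{-k}M^k,\qquad X''=\sum_{k=1}^\infty4^{-k}\one{I_k}\cdot M^k
\]
converge in $L^2$ at each time, and hence in the \'Emery topology by \ref{E3}. Their partial sums lie in $\Vd$, so all three are pure-jump by Corollary~\ref{C:rules}\ref{C:c} and \ref{C:d}.

\begin{example}[$X'\in\J^2\setminus\J^3$]
The martingale $8^{-n}N^{n,+}_t-t$ has variance $8^{-n}t$. Hence, by \ref{E3},
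\[
\sum_{k<n}8^{-k}M^k+8^{-n}N^{n,+}\to Y,\qquad\text{where } Y_t=X'_t+t .
\]
The process on the left lies in $\Vd$, and each of its jumps is a jump of $Y$. Corollary~\ref{C:rules}\ref{C:c} gives $Y\in\J^2$. Since $\Delta Y=\Delta X'$ and $Y\ne X'$, we have $X'\notin\J^3$.\qed
\end{example}

\begin{example}[$X''\in\J^4\setminus\J^5$]
The sets $\Omega\times I_k$ and the complement of their union are good for $X''$, so $X''\in\J^4$ by \eqref{eq:good}. The random variable $\sum_{s\in I_k}|\Delta X''_s|$ has mean $2$ and variance $2\cdot4^{-k}$, so it tends to $2$ almost surely. Hence $\sum_{s\le1}|\Delta X''_s|=\infty$ and $X''\notin\J^5$.\qed
\end{example}

The last example depends on the choice of filtration, through the classical martingale representation theorem for L\'evy processes \cite[III.4.34]{js}. It states that in this filtration each local martingale starting at zero equals $\eta*(\mu-\nu)$ for some predictable function $\eta=\eta(\omega,t,x)$. The following consequence plays the role of \cite[Lemmas~5.14 and 5.15]{cr}.

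\begin{lemma}\label{L:pred}
For each selection $G$ there is a $\{0,1\}$--valued predictable function $h$ such that $\one{G}=h(\Delta X)$ on $\{\Delta X\ne0\}$.
\end{lemma}

\begin{proof}
Let $K$ be the bounded process that counts the jumps of $X$ in $G$. Its compensator $K^p$ is continuous, because $X$ does not jump at predictable times. Write $K-K^p=\eta*(\mu-\nu)$. Comparing jumps gives $\one{G}=\eta(\Delta X)$ on $\{\Delta X\ne0\}$. Take $h=\one{\{\eta=1\}}$.
\end{proof}

\begin{example}[$X\in\J^3\setminus\J^4$]
Let $D$ be good for $X$. The increasing process $(\one{D}|x|)*\mu$ is finite and has bounded jumps, so its compensator $(\one{D}|x|)*\nu$ is finite. Since $\int|x|F(\d x)=\infty$, the set $D$ is $(\P\times\d t)$--null. By \eqref{eq:good}, $X\notin\J^4$.

Now let $Y\in\J^2$ satisfy $\Delta Y=\Delta X$. By Proposition~\ref{P:criterion}, $S_{G_n}X\to Y$ for some increasing selections $G_n$ that cover the jumps of $X$. Let $h_n$ correspond to $G_n$ as in Lemma~\ref{L:pred}. The predictable set on which $h_n$ does not converge to $1$ is almost surely $\mu$--null, hence also $\nu$--null. Thus
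\begin{equation}\label{eq:h}
\lim_{n\to\infty}h_n=1,\qquad(\P\times\d t\times F)\text{--a.e.}
\end{equation}
Furthermore, $\E[h_n*\nu_\infty]=\E[h_n*\mu_\infty]<\infty$, so for almost every $(\omega,t)$ the sum
\[
b_n=\int xh_n(x)F(\d x)=\sum_{k=1}^\infty2^k\bigl(h_n(4^{-k})-h_n(-4^{-k})\bigr)
\]
has only finitely many nonzero terms. Since $h_n$ is $\{0,1\}$--valued, \eqref{eq:h} shows that each fixed term vanishes for large $n$. Hence, for almost every $(\omega,t)$ and every $m\in\N$,
\begin{equation}\label{eq:div}
b_n(\omega,t)\in2^m\Z\qquad\text{for all sufficiently large $n$.}
\end{equation}

Next, decompose
\[
S_{G_n}X=(xh_n)*\mu=(xh_n)*(\mu-\nu)+\int_0^\cdot b_n\,\d s .
\]
At time $t$, the squared $L^2$--distance between the martingale on the right and $X$ is $\E[(x^2(1-h_n))*\nu_t]$. It tends to zero by \eqref{eq:h} and dominated convergence. By \ref{E3}, therefore, $\int_0^\cdot b_n\,\d s\to Y-X$.

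Fix $t>0$. Using the integrand $\zeta=\operatorname{sgn}(b_n-b_l)$ in the definition of $\|\cdot\|$ shows that $\int_0^t|b_n-b_l|\,\d s$ tends to zero in probability as $n,l\to\infty$. Pass to a subsequence for which $\sum_n\int_0^t|b_{n+1}-b_n|\,\d s<\infty$ almost surely. Then, almost surely, $b_n$ converges both in $L^1[0,t]$ and almost everywhere on $[0,t]$. By \eqref{eq:div}, the limit takes values in $\bigcap_m2^m\Z=\{0\}$. Hence $Y_t=X_t$, and $X\in\J^3$.\qed
\end{example}

The three examples live on the same filtered probability space. This establishes \eqref{eq:strict} and completes the proof of Theorem~\ref{T:main}.

\appendix
\section{\'Emery's semimartingale topology}\label{S:emery}

The following facts are standard; see \'Emery \cite{emery} and Kardaras \cite[Section~2.4]{kardaras}.
\begin{enumerate}[label={\rm(E\arabic*)},ref={\rm(E\arabic*)}]
\item\label{E1} The metric $\|X-Y\|$ is complete, and convergence in it implies uniform convergence on compacts in probability.
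\item\label{E2} If $\zeta$ is predictable and $|\zeta|\le c$ for a constant $c\ge1$, then $\|\zeta\cdot X\|\le c\|X\|$. If $D_n\uparrow\Omega\times[0,\infty)$ are predictable, then $\one{D_n}\cdot X\to X$.
\item\label{E3} We have $X^n\to0$ if the variation of $X^n$ on each $[0,t]$ tends to zero in probability, or if the $X^n$ are martingales with $\E[(X^n_t)^2]\to0$ for each $t$.
\item\label{E4} If $X^n\to0$, then $[X^n,X^n]_t$ tends to zero in probability for each $t$.
\item\label{E5} Let $\Q$ be locally absolutely continuous with respect to $\P$. Every $\P$--semimartingale is a $\Q$--semimartingale, with the same quadratic variation and the same integrals of bounded predictable processes. If $X^n\to X$ under $\P$, then $X^n\to X$ under $\Q$.
\end{enumerate}

Completeness is \cite[Th\'eor\`eme~1]{emery}. The rest of \ref{E1} and the inequality in \ref{E2} are immediate from the definition of $\|\cdot\|$. For the other claims, observe that $X^n\to0$ if and only if
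\begin{equation}\label{eq:seq}
(\zeta^n\cdot X^n)^*_t\to0\text{ in probability, for all $t$ and all predictable $\zeta^n$ with $|\zeta^n|\le1$.}
\end{equation}
Setting $\zeta^n$ to zero after $|\zeta^n\cdot X^n|$ first exceeds a given level shows that the running supremum in \eqref{eq:seq} may be replaced by the value at time $t$. The topology is therefore the one used in \cite{cr}.

Given \eqref{eq:seq}, the limit in \ref{E2} is the dominated convergence theorem for stochastic integrals \cite[I.4.31]{js}. Fact \ref{E3} follows by bounding the integral by the variation, or from Doob's inequality. For \ref{E4} use $[X,X]=X^2-2X_-\cdot X$, where on $\{X^*_t\le1\}$ the integrand may be replaced up to time $t$ by $X_-\one{\{|X_-|\le1\}}$. In \ref{E5}, the semimartingale property and the quadratic variation are covered by \cite[III.3.13]{js}, the integrals agree by a monotone class argument, and the last assertion follows from \eqref{eq:seq}.

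\end{document}
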